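```latex
\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ps}{\mathbf P_\Sigma}
\newcommand{\pg}{\mathbf P_{\Sigma(\Gamma^*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Mavlyutov's embedding of Calabi-Yau deformations]
{A short proof of Mavlyutov's embedding theorem\\ for Calabi-Yau deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction.}

In \cite{m4}, Mavlyutov attached to an edge of a reflexive polytope a
toric variety in which a semiample Calabi-Yau hypersurface, along with
the non-polynomial deformations belonging to that edge, becomes a
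complete intersection. This note gives a short proof of the whole
result: the fan (Lemma~4.1 of \cite{m4}), the embedding (Theorem~4.2),
quasismoothness (Proposition~4.4) and the deformations (Theorem~4.5).
As there, the toric variety need not be smooth or projective.

The original proof intersects the new cones type by type, checks
injectivity and the image of the map separately, and finds the ranks
of two Jacobian matrices. It then identifies one-parameter subfamilies
with the reglued families of \cite{m3} and takes their Kodaira-Spencer
classes from that paper. Later work on the deformations of the ambient
variety has aimed at generality. It uses Minkowski decompositions of
polyhedral complexes and toric ideals \cite{m5}, or divisorial fans
\cite{iv}. Petracci \cite{p} treats affine and projective toric
varieties, and Laface and Melo \cite{lm} treat one-parameter
deformations of smooth complete ones.

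Our proof rests on one observation: {\it on each of a few explicit
charts, the equations of the embedding are part of a coordinate
system} (Lemma~\ref{l:chart}). So the embedded variety is a coordinate
subspace, and its deformations are graphs over it. The embedding,
quasismoothness and flatness are read off from this, and the same
charts give the Kodaira-Spencer map. No Jacobian matrix, regluing or
toric ideal is needed. The fan property is proved for all pairs of
cones at once by looking at a linear relation.

The construction itself is Mavlyutov's. The charts are those of the
classical simultaneous resolution of the $A_k$ singularity \cite{br},
and the equations are its complex moment map equations \cite{kr}.
Solving the equations locally for some of the variables occurs, for
one-parameter families, in the proofs of \cite[Theorem~4.5]{m4} and
\cite[Theorem~2.3]{lm}. What we add is to make this the basis of the
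whole argument, along with the proof of Lemma~\ref{l:fan} and the exact
formula (\ref{e:ks}).

Section~\ref{s:t} fixes the notation and recalls the cohomology classes
in the statement. Section~\ref{s:e} shows the charts in an example, and
Section~\ref{s:m} contains the proofs.

\section{Homogeneous coordinates and infinitesimal deformations.}\label{s:t}

Let $N$ be a lattice of rank $d$ with dual $M$. Let $\Sigma$ be a
simplicial fan whose primitive ray generators $e_0,\dots,e_{n-1}$ span
$N_\RR$. Let $G$ be the kernel of the map
$(\CC^*)^n\to N\otimes\CC^*$ given by the $e_i$, and put
$$Z_\sigma=\{x\in\CC^n: x_i\ne0\text{ for }e_i\notin\sigma\},\qquad
Z=\bigcup_{\sigma\in\Sigma}Z_\sigma .$$
By \cite[Theorem~2.1]{c}, the toric variety $\ps$ is the geometric
quotient $Z/G$, with affine charts $Z_\sigma/G$. The characters of $G$
grade $S=\CC[x_0,\dots,x_{n-1}]$. Homogeneous polynomials define a
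{\it quasismooth} complete intersection if their differentials are
independent at each common zero in $Z$. We write
$\partial_i=\partial/\partial x_i$ and $f_i=\partial_if$. A
hypersurface $f=0$ is {\it nondegenerate} if the $x_if_i$ have no
common zero in $Z$; it is then quasismooth.

From now on we make the assumptions of \cite{m4}. The fan $\Sigma$ is
complete and the anticanonical degree $\beta$ is semiample. Thus
$\Delta=\{m:\langle m,e_i\rangle\ge-1\text{ for all }i\}$ is reflexive,
its dual $\Delta^\circ$ is the convex hull of the $e_i$, and $\Sigma$
refines the fan over the faces of $\Delta^\circ$. We fix an edge
$\Gamma^*$ of $\Delta^\circ$ all of whose lattice points are
generators, and number these first:
$$e_p=e_0+pw,\qquad p=0,\dots,k+1 .$$
The other variables are collected in $y=(x_{k+2},\dots,x_{n-1})$, and
$\Gamma$ is the face of $\Delta$ dual to $\Gamma^*$. We take $k\ge1$,
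since for $k=0$ the construction returns $\ps$ itself.

The cones $\langle e_j,e_{j+1}\rangle$, $0\le j\le k$, lie in $\Sigma$.
They are unimodular, because $w$ is primitive and a vertex of $\Gamma$
equals $-1$ on $\Gamma^*$. The cones of $\Sigma$ are convex and
simplicial, so
\begin{equation}\label{e:two}
\text{for each }\sigma\in\Sigma\text{ there is }j\text{ with }
\sigma\cap\{e_0,\dots,e_{k+1}\}\subset\{e_j,e_{j+1}\}.
\end{equation}
Hence $Z$ is covered by the sets
$$U_j=\{x\in\CC^n:x_p\ne0\text{ for }0\le p\le k+1,\ p\ne j,j+1\},
\qquad 0\le j\le k .$$

Put $P=x_0\cdots x_{k+1}$, and let $L$ be the span of the monomials
$\prod_{i>k+1}x_i^{\langle u,e_i\rangle}$ with
$u\in{\rm int}(\Gamma)\cap M$. Then
$L\cong(S/\langle x_l\rangle)_{\deg P}$ for $1\le l\le k$. Indeed, a
monomial of this degree is $P\prod_ix_i^{\langle u,e_i\rangle}$ with
$u\in M$. Its exponents along the edge form a nonnegative arithmetic
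progression, so they all vanish if the $l$-th does. Then $u$ is $-1$ on
$\Gamma^*$ and nonnegative on the other generators, which means that
$u\in{\rm int}(\Gamma)$.

Let $X\subset\ps$ be a quasismooth hypersurface defined by
$f\in S_\beta$. It is covered by the sets $U_j\cap\{f_i\ne0\}$. For
$1\le l\le k$, put
$$\partial^l_{l-1}=x_{l-1}\partial_{l-1},\qquad
\partial^l_l=-x_{l+1}\partial_{l+1},\qquad
\partial^l_j=0\ \text{ for }j\ne l-1,l.$$
For $A\in S_\beta$ and $B\in L$, the classes $\gamma_A$ and
$\gamma^l_B$ in $H^1(X,\mathcal T_X)$ are represented by the
differences on overlaps of
\begin{equation}\label{e:gamma}
-\frac A{f_i}\partial_i\qquad\text{and}\qquad
\vartheta_{ij}=\frac BP\Bigl(\partial^l_j-\frac{\partial^l_jf}{f_i}\partial_i\Bigr),
\end{equation}
respectively, acting on $G$-invariant functions. Up to constant
factors, these are the cocycles of \cite{m2}, as recalled in
\cite[Section~1]{m3}. The $\gamma_A$ make up the polynomial part
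$H^1_{\rm poly}(X,\mathcal T_X)$. The maps $\gamma^l$ define the
subspace $\bigoplus_l(S/\langle x_l\rangle)_{\deg P}$ named in
\cite[Theorem~4.5]{m4}. We use only these definitions from
\cite{m2,m3}. Note that, as $e_{l-1}-2e_l+e_{l+1}=0$,
\begin{equation}\label{e:euler}
x_{l-1}\partial_{l-1}-2x_l\partial_l+x_{l+1}\partial_{l+1}
\quad\text{kills invariant functions.}
\end{equation}

\section{An example from a weighted projective space.}\label{s:e}

\begin{ex}
Take the crepant resolution of the Fermat octic in $\PP(1,1,2,2,2)$, as
in \cite[Example~3.3]{m4}. Here $k=1$, and the embedding replaces
$x_0,x_1,x_2$ by $(s_0,s_1,t_0,t_1)=(x_0,x_0x_1,x_1x_2,x_2)$. With
$z=s_1t_1-s_0t_0$, the deformations are
$$z=g(x_3,x_4,x_5),\qquad (s_0s_1)^4+(t_0t_1)^4+x_3^4+x_4^4+x_5^4=0,$$
where $g$ is a linear form. At every point of the new ambient variety,
$t_1\ne0$ or $s_0\ne0$. Accordingly, $(s_0,s_1,t_0,t_1)$ can be written
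uniquely as
$$\Bigl(x_0,\ x_0x_1+\frac z{x_2},\ x_1x_2,\ x_2\Bigr)\qquad\text{or}\qquad
\Bigl(x_0,\ x_0x_1,\ x_1x_2-\frac z{x_0},\ x_2\Bigr).$$
So $(x,z)$ is a coordinate system on either chart. The old toric
variety is $z=0$, and its deformation is the graph of $g$.
\end{ex}

\section{The embedding and the deformations for one edge.}\label{s:m}

We recall the construction of \cite{m4}, writing $s_j$ for the variable
called $s_{j+1}$ there. Define $\phi:\CC^n\to\CC^{n+k}$,
$x\mapsto(s,t,y)$, by
\begin{equation}\label{e:map}
s_j=x_0\cdots x_j,\qquad t_j=x_{j+1}\cdots x_{k+1},\qquad j=0,\dots,k .
\end{equation}
In $\tilde N=N\oplus\ZZ^k$, let $v_0,\dots,v_{k-1}$ be the basis of
$\ZZ^k$, and define $v_k$ by $v_0+\dots+v_k=e_0$. Assign the vector
$v_j$ to $s_j$ and the vector $v_j+w$ to $t_j$; the variables $y$ keep
their vectors $e_i$. These vectors are primitive and span
$\tilde N_\RR$, and
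\begin{equation}\label{e:sum}
e_p=\sum_{j<p}(v_j+w)+\sum_{j\ge p}v_j,\qquad p=0,\dots,k+1 .
\end{equation}

Say that one of the variables $s,t,y$ {\it belongs to}
$\sigma\in\Sigma$ if its pullback by $\phi$ is divisible by some $x_i$
with $e_i\in\sigma$. So $s_j$ belongs to $\sigma$ if $\sigma$ contains
an edge point $e_p$ with $p\le j$, and $t_j$ does if $\sigma$ contains
one with $p>j$. By (\ref{e:two}),
\begin{equation}\label{e:order}
\text{if }t_j\text{ and }s_h\text{ belong to the same cone, then }j\le h .
\end{equation}
Let $\tilde\sigma$ be spanned by the vectors of the variables belonging
to $\sigma$. These are the cones of types (i)--(iii) in \cite{m4}, and
$\Sigma(\Gamma^*)$ consists of them and their faces.

\begin{lem}\label{l:fan}
$\Sigma(\Gamma^*)$ is a simplicial fan.
\end{lem}

\begin{proof}
Let $\sigma,\tau\in\Sigma$, and consider a real relation
$$\xi+\sum_{i>k+1}c_ie_i=0,\qquad
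\xi=\sum_{j=0}^k\bigl(a_jv_j+b_j(v_j+w)\bigr),$$
in which the variables with positive coefficients belong to $\sigma$
and those with negative coefficients belong to $\tau$. It suffices to
show that all coefficients vanish. For then the generators of each
$\tilde\sigma$ are independent, and the two expansions of a point of
$\tilde\sigma\cap\tilde\tau$ agree.

Reducing modulo $N_\RR$, we see that $r=a_j+b_j$ does not depend on
$j$. By symmetry, assume $r\ge0$. Let $b_j'$ be the point of $[0,r]$
nearest to $b_j$, so that
$$\xi=\Bigl(re_0+\sum_jb'_jw\Bigr)+\sum_j(b_j-b_j')w .$$
Let $K$ be the convex cone generated by the edge points in $\sigma$ and
the negatives of the edge points in $\tau$. We claim that each term
above lies in $K$.

If $b_j>b'_j$, then $b_j>0>a_j$. So there are edge points
$e_p\in\sigma$ and $e_q\in\tau$ with $q\le j<p$, and
$w=(e_p-e_q)/(p-q)\in K$. Likewise, $b_j<b_j'$ gives $a_j>0>b_j$ and
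$-w\in K$. The first term is zero if $r=0$. If $r>0$, then $a_0$ or
$b_0$ is positive, so $\sigma$ contains edge points; let $e_p$ be the
first and $e_{p'}$ the last. For $j<p$ we have $a_j\le0$, so $b'_j=r$.
For $j\ge p'$ we have $b_j\le0$, so $b_j'=0$. Hence the first term lies
between $re_p$ and $re_{p'}$, and the claim follows.

Since $\xi\in K$, our relation equates a nonnegative combination of
generators of $\sigma$ with one of generators of $\tau$. In the
simplicial fan $\Sigma$ such expansions are unique. So all $c_i$ vanish
and $\xi=re_0+(\sum b_j)w=0$, that is, $a_j=-b_j$ and $\sum b_j=0$. If
$b_j>0>b_h$, then (\ref{e:order}) gives $j\le h$ from $\sigma$ and
$h\le j$ from $\tau$, which is absurd. Thus all $a_j$ and $b_j$ vanish.
\end{proof}

Write $\pg=\tilde Z/\tilde G$, with $\tilde Z_\sigma\subset\tilde Z$
the open set of the cone $\tilde\sigma$. Put
$$z_h=s_ht_h-s_{h-1}t_{h-1}\quad(1\le h\le k),\qquad
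V_j=\{s_0\cdots s_{j-1}t_{j+1}\cdots t_k\ne0\}\subset\CC^{n+k}.$$
For $\sigma$ and $j$ as in (\ref{e:two}), we have $Z_\sigma\subset U_j$
and $\tilde Z_\sigma\subset V_j$.

\begin{lem}\label{l:chart}
Let $0\le j\le k$ and $s_{-1}=t_{k+1}=1$. The functions
$$x_p=s_p/s_{p-1}\ \ (0\le p\le j),\qquad
x_p=t_{p-1}/t_p\ \ (j<p\le k+1),\qquad y,\qquad z$$
define an isomorphism $V_j\cong U_j\times\CC^k$, which sends $\phi(x)$
to $(x,0)$.
\end{lem}

\begin{proof}
To give $x\in U_j$ is the same as to give $s_0,\dots,s_j$,
$t_j,\dots,t_k$ and $y$, through (\ref{e:map}). These fix $s_jt_j$, so
to give $z$ is then the same as to give the products $s_ht_h$ for
$h\ne j$. In each such product, one factor is already given and
invertible, and the other is a remaining coordinate.
\end{proof}

\begin{thm}\label{t:emb}
The map $\phi$ induces a closed embedding $\ps\to\pg$ onto the
quasismooth complete intersection $z_1=\dots=z_k=0$.
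\end{thm}

\begin{proof}
First, $\phi^{-1}(\tilde Z_\sigma)=Z_\sigma$. Indeed, the variables not
belonging to $\sigma$ involve only $x_i$ with $e_i\notin\sigma$, and
they involve all of these. This is clear for $y$, $x_0=s_0$ and
$x_{k+1}=t_k$. If $e_p\notin\sigma$ and $1\le p\le k$, then by
convexity one of $s_p$, $t_{p-1}$ does not belong to $\sigma$. So, by
Lemma~\ref{l:chart}, $\phi$ maps $Z_\sigma$ isomorphically onto the
subscheme $z=0$ of $\tilde Z_\sigma$, and the $dz_h$ are independent.

Next, $\phi$ maps $G$ isomorphically onto $\tilde G$. By (\ref{e:sum}),
it is a homomorphism of tori lying over the inclusion
$N\otimes\CC^*\subset\tilde N\otimes\CC^*$, so $\phi^{-1}(\tilde G)=G$.
An element of $\tilde G$ has trivial image $(s_0t_0,\dots,s_kt_k)$ in
$(\tilde N/N)\otimes\CC^*=(\CC^*)^{k+1}/\CC^*$. So it satisfies $z=0$,
and it is $\phi(x)$ for a unique $x$.

Taking invariants of the diagonalizable group $G$ is exact. Therefore
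$Z_\sigma/G$, which is the preimage of the chart $\tilde Z_\sigma/G$,
maps isomorphically onto the closed subscheme $z=0$ of that chart.
\end{proof}

We identify $\tilde G$ with $G$, so that a monomial has the degree of
its pullback. In particular, $z_h-g$ is homogeneous for $g\in L$. Put
$$P=s_0t_0,\qquad Q=s_0\cdots s_k,\qquad R=t_0\cdots t_k .$$
Their pullbacks are $\prod x_p$, $\prod x_p^{k+1-p}$ and $\prod x_p^p$.
For $f=\sum_{m\in\Delta\cap M}a_m\prod_ix_i^{1+\langle m,e_i\rangle}$
in $S_\beta$, define, following \cite[Remark~4.3]{m4},
$$\tilde f=\sum_ma_mX_m\prod_{i>k+1}x_i^{1+\langle m,e_i\rangle},\qquad
X_m=\begin{cases}
P^{1+\langle m,e_0\rangle}R^{\langle m,w\rangle}&\text{if }\langle m,w\rangle\ge0,\\
P^{1+\langle m,e_{k+1}\rangle}Q^{-\langle m,w\rangle}&\text{if }\langle m,w\rangle\le0.
\end{cases}$$
Comparing exponents gives $\phi^*\tilde f=f$. The formula presents
$\tilde f$ as a polynomial $F(P,Q,R,y)$, and we let $F_P\in S_\beta$ be
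the pullback of $\partial F/\partial P$ times $P$, divided by $P$; that
is, $F_P=\phi^*(\partial F/\partial P)$, which has degree
$\beta-\deg P$.

\begin{pr}\label{p:qs}
The embedding identifies the hypersurface $X=\{f=0\}$ with the complete
intersection $z=\tilde f=0$. The latter is quasismooth whenever $X$ is,
and so whenever $X$ is nondegenerate.
\end{pr}

\begin{proof}
In the coordinates of Lemma~\ref{l:chart}, $\tilde f(x,0)=f(x)$. So the
equations cut out $X$, and their differentials are independent exactly
where $df\ne0$.
\end{proof}

We now deform the equations. The coefficients of
$g=(g_1,\dots,g_k)\in L^k$ below are the parameters $\lambda_{u,j}$ of
\cite{m4}.

\begin{thm}\label{t:def}
The complete intersections in $\pg$ given by
$$s_ht_h=s_{h-1}t_{h-1}+g_h(y)\quad(h=1,\dots,k),\qquad\tilde f=0$$
form a flat proper family over the pairs
$(g,f)\in L^k\times(S_\beta\setminus0)$, with fiber $X=\{f=0\}$ at
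$(0,f)$. If $X$ is quasismooth, the Kodaira-Spencer map
$\kappa:L^k\oplus S_\beta\to H^1(X,\mathcal T_X)$ at this point is
given by
\begin{equation}\label{e:ks}
\kappa(0,A)=\gamma_A,\qquad
\kappa(g,B_1F_P)=\sum_{l=1}^k\gamma^l_{B_l},
\end{equation}
where $B_1,\dots,B_k\in L$ is the unique solution of
$g_l=2B_l-B_{l-1}-B_{l+1}$ with $B_0=B_{k+1}=0$. Thus the coefficients
of $f$ give the polynomial deformations, and modulo these the
parameters $g$ give exactly $\sum_l\gamma^l(L)$.
\end{thm}

\begin{proof}
{\it Flatness.} By Lemma~\ref{l:chart}, the locus $z=g(y)$ in
$V_j\times L^k$ is a graph, isomorphic to $U_j\times L^k$. So the locus
$z=g(y)$ in $\tilde Z\times L^k$ is smooth over $L^k$. For fixed $g$,
each $s_ht_h$ on the graph is $x_0\cdots x_{k+1}$ plus a function of
$y$, so no coordinate vanishes identically. Hence the part of a fiber
in $(\CC^*)^{n+k}$ is dense in each of its charts, and the fiber is
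irreducible.

On a fiber, $s_0,t_0,\dots,t_k,y$ are coordinates in the chart $V_0$.
So $P,R,y$ are algebraically independent, while $QR=\prod s_ht_h$ is a
nonzero polynomial in $P,y$. Therefore the monomials in $P,Q,R,y$ not
divisible by $QR$ are linearly independent, and $\tilde f$ is not
identically zero on the fiber. In a flat family with integral fibers, a
hypersurface containing no fiber is flat \cite[\S22]{mat}. Flatness
passes to the quotients by $G$, since the invariants are a direct
summand (as in \cite[Lemma~2.2]{p}).

{\it Properness.} It suffices to treat the family
$\pi:\mathcal P\to L^k$ given by $z=g(y)$ in $\pg\times L^k$.
Properness can be checked in the classical topology
\cite[XII, 3.2]{sga}, where a standard argument applies. The map $\pi$
is open, its fibers are connected, and $\pi^{-1}(0)=\ps$ is compact.
Take a relatively compact open $W\supset\pi^{-1}(0)$. Over the
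neighborhood $O=\pi(W)\setminus\pi(\partial W)$ of $0$, each fiber
meets $W$ and misses its boundary, so it lies in $W$. Thus $\pi$ is
proper over $O$. The automorphisms
$(s,t,y,g)\mapsto(\mu s,t,y,\mu g)$, $\mu\in\CC^*$, make it proper over
every $\mu O$, and these sets cover $L^k$.

{\it The Kodaira-Spencer map.} Identify $Z$ with $\phi(Z)$. The vector
$(g,A)$ gives the first order deformation $z=\varepsilon g$,
$\tilde f+\varepsilon\tilde A=0$. Over an invariant open subset of $Z$,
this is trivialized by ${\rm id}+\varepsilon\theta$, for any invariant
regular section $\theta$ of the tangent bundle of $\CC^{n+k}$ with
\begin{equation}\label{e:lift}
\theta(z)=g,\qquad\theta(\tilde f)=-A .
\end{equation}
The differences of such $\theta$ represent $\kappa(g,A)$. For $g=0$,
the fields $-A\partial_i/f_i$ give $\gamma_A$.

The system for the $B_l$ is given by the Cartan matrix of type $A_k$,
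which is invertible. By linearity, we may assume that only one $B_l=B$
is nonzero. Put $E_h=s_h\partial/\partial s_h$ and
$E'_h=t_h\partial/\partial t_h$. Along $Z$ we have $s_ht_h=P$ and
\begin{equation}\label{e:push}
x_p\partial_p=\sum_{h<p}E_h'+\sum_{h\ge p}E_h .
\end{equation}
With $\vartheta_{ij}$ from (\ref{e:gamma}), set
$$\theta_{ij}=\frac BP\,\eta_j+\vartheta_{ij},\qquad
\eta_j=\begin{cases}E_l-E_{l-1}&\text{if }j<l,\\
E'_l-E'_{l-1}&\text{if }j\ge l.\end{cases}$$
These fields are invariant. The first summand sends $s_lt_l$ to $B$ and
$s_{l-1}t_{l-1}$ to $-B$, and it kills the other $s_ht_h$ and $Q,R,y$.
The second kills $z$ and $\tilde f$. So (\ref{e:lift}) holds with
$A=B_1F_P$.

On $U_j$, the fields $E_h/P=t_h^{-1}\partial/\partial s_h$ for $h>j$
and $E'_h/P=s_h^{-1}\partial/\partial t_h$ for $h<j$ are regular. Only
these $E_h$ and $E_h'$ occur in $\eta_j+\partial^l_j$: by
(\ref{e:push}), $E_{l-1}$ cancels when $j=l-1$, and $E_l'$ cancels when
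$j=l$. Hence $\zeta_j=\frac BP(\eta_j+\partial^l_j)$ is regular on
$U_j$, and so is $\frac BP\partial^l_jf=\zeta_j(\tilde f)+A$. Thus
$\theta_{ij}$ is regular on $U_j\cap\{f_i\ne0\}$.

Finally, by (\ref{e:push}), the two values of $\eta_j$ differ by the
field in (\ref{e:euler}). So the $\theta_{ij}$ and the $\vartheta_{ij}$
have the same differences on invariant functions, and
$\kappa(g,A)=\gamma^l_B$.
\end{proof}

This proves the results of \cite{m4} listed in the introduction. That
the classes $\gamma^l_B$ are independent modulo polynomial ones is
quoted there from the Hodge-theoretic calculation of \cite{m2}. For
completeness we check it directly, testing on $(-2)$-curves in the
manner of Burns and Wahl \cite{bw}.

\begin{pr}\label{p:ind}
Let $X$ be nondegenerate and $d\ge3$. If
$\gamma_A+\sum_l\gamma^l_{B_l}=0$, then all $B_l$ vanish. Hence
$\kappa(g,A)$ is polynomial only for $g=0$.
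\end{pr}

\begin{proof}
It suffices to show that each $g_l=2B_l-B_{l-1}-B_{l+1}$ vanishes. A
monomial of $f$ containing an edge variable contains $x_l$. So
$f|_{x_l=0}=f_\Gamma(y)$, the sum of the terms with $m\in\Gamma$. Fix a
zero $y$ of $f_\Gamma$ with nonzero coordinates. Set $x_l=0$, let
$(x_{l-1},x_{l+1})\ne(0,0)$ vary, and set the other edge variables to
$1$. This defines a map $\PP^1\to X$ into the smooth locus of $\ps$,
and the normal bundle of $\{x_l=0\}$ pulls back to $\mathcal O(-2)$.
Taking normal components gives
$H^1(X,\mathcal T_X)\to H^1(\PP^1,\mathcal O(-2))$.

The terms with denominator $f_i$ in (\ref{e:gamma}) are regular, as we
saw above, so they contribute coboundaries. By (\ref{e:euler}), what
remains of our class on $U_{l-1}\cap U_l$ is
$$\sum_h\frac{B_h}P(\partial^h_l-\partial^h_{l-1})=-\frac{g_l}P\,x_l\partial_l .$$
Its normal component is $-g_l(y)$ times the generator
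$1/(x_{l-1}x_{l+1})$. So $g_l(y)=0$.

Nondegeneracy along this curve gives $df_\Gamma(y)\ne0$. Hence
$f_\Gamma$ is square-free as a Laurent polynomial, and it divides
$g_l$. Nondegeneracy at the torus fixed points gives $a_m\ne0$ at the
vertices of $\Gamma$. As $\dim\Gamma=d-2>0$, some $e_i$ is nonconstant
on $\Gamma$. The exponents of $g_l$ come from ${\rm int}(\Gamma)$, so
those of $x_i$ span a shorter interval in $g_l$ than in $f_\Gamma$.
This forces $g_l=0$.
\end{proof}

\begin{rem}
The proof in \cite{m4} rests on \cite[Section~3]{m3}, where the classes
are matched modulo polynomial deformations. Formula (\ref{e:ks})
supplies the polynomial term. This term disappears if in $\tilde f$ one
takes for $P$ the average of the $s_ht_h$, which every $\eta_j$ kills.
The formula also shows that for $k\ge2$ a single parameter
$\lambda_{u,l}$ gives a combination of $\gamma^1_B,\dots,\gamma^k_B$,
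through the inverse Cartan matrix, and not the multiple of $\gamma^l_B$
indicated in \cite{m3}. The span is the same, so the statement of
\cite[Theorem~4.5]{m4} is not affected.
\end{rem}

\begin{thebibliography}{SGA}

\bibitem[Br]{br} E. Brieskorn, {\it \"Uber die Aufl\"osung gewisser
Singularit\"aten von holomorphen Abbildungen}, Math. Ann. {\bf 166}
(1966), 76--102.

\bibitem[BW]{bw} D. Burns and J. Wahl, {\it Local contributions to
global deformations of surfaces}, Invent. Math. {\bf 26} (1974), 67--88.

\bibitem[C]{c} D. Cox, {\it The homogeneous coordinate ring of a toric
variety}, J. Algebraic Geom. {\bf 4} (1995), 17--50.

\bibitem[IV]{iv} N. Ilten and R. Vollmert, {\it Deformations of
rational $T$-varieties}, arXiv:0903.1393.

\bibitem[K]{kr} P. Kronheimer, {\it The construction of ALE spaces as
hyper-K\"ahler quotients}, J. Differential Geom. {\bf 29} (1989),
665--683.

\bibitem[LM]{lm} A. Laface and M. Melo, {\it On deformations of toric
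varieties}, arXiv:1610.03455.

\bibitem[Mat]{mat} H. Matsumura, {\it Commutative ring theory},
Cambridge University Press, 1986.

\bibitem[M1]{m2} A. Mavlyutov, {\it On the chiral ring of Calabi-Yau
hypersurfaces in toric varieties}, arXiv:math/0010318.

\bibitem[M2]{m3} A. Mavlyutov, {\it Deformations of Calabi-Yau
hypersurfaces arising from deformations of toric varieties},
arXiv:math/0309239.

\bibitem[M3]{m4} A. Mavlyutov, {\it Embedding of Calabi-Yau
deformations into toric varieties}, arXiv:math/0309240.

\bibitem[M4]{m5} A. Mavlyutov, {\it Deformations of toric varieties via
Minkowski sum decompositions of polyhedral complexes}, arXiv:0902.0967.

\bibitem[P]{p} A. Petracci, {\it Homogeneous deformations of toric
pairs}, arXiv:1801.05732.

\bibitem[SGA]{sga} A. Grothendieck and M. Raynaud, {\it Rev\^etements
\'etales et groupe fondamental (SGA~1)}, Lecture Notes in Math.
{\bf 224}, Springer, 1971.

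\end{thebibliography}

\end{document}
```

Correction to the sentence before Proposition 4.4: it should read "we put $F_P=\phi^*(\partial F/\partial P)$, which has degree $\beta-\deg P$, so that $BF_P\in S_\beta$ for $B\in L$."
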